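\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CP{{\mathbb C\mathbb P}^1}
\def\HH{{\mathbb H}}
\def\OO{{\mathcal O}}
\def\LL{{\mathcal L}}
\def\e{\varepsilon}
\def\Sym{\operatorname{Sym}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Every algebraic curve is almost uniformized by square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: Primary 14H30; Secondary 30C62, 30F60.}
\footnote{\emph{Key words and phrases}: Galois coverings, solvability by radicals, orbifolds, quasiregular maps.}
\renewcommand{\thefootnote}{\arabic{footnote}}
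\setcounter{footnote}{0}

\begin{abstract}
Zariski asked whether every complex algebraic curve is covered by a curve solvable by radicals, and expected a negative answer. We prove that the answer is positive up to an arbitrarily small quasiconformal deformation of the covering curve. Square roots suffice, and one explicit tower of Galois coverings of the sphere serves all curves at once.
\end{abstract}

\section{Introduction}

Let $f:S\to\CP$ be a non-constant holomorphic function on a compact Riemann surface. The meromorphic functions on $S$ can be expressed through $f$ by radicals exactly when the Galois group of the normalization of $f$, that is, the monodromy group of $f$, is solvable. They can be expressed by square roots exactly when this group is a $2$-group. Pakovich \cite{pak} described the rational functions whose normalization has genus at most one. They are the covering maps between orbifolds of non-negative Euler characteristic on the sphere, and all of them except the icosahedral ones have solvable monodromy (see also \cite{bk}). Over an orbifold of negative Euler characteristic, solvable Galois coverings may have arbitrarily large genus. This paper is concerned with the curves which they dominate.

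The question is an old one. Answering a question posed by Enriques in 1897, Zariski \cite{zar} proved in 1926 that a general curve $C$ of genus greater than six carries no function with solvable monodromy. He then asked whether such a function always exists on some branched covering $X\to C$, and considered this unlikely. Pirola and Schlesinger \cite{ps}, and then Pirola, Rizzi and Schlesinger \cite{prs}, found special curves of genus seven and nine for which passing to a covering does help. For the general curve of large genus the problem is open.

Our main result says that, for every curve, the answer is positive up to an arbitrarily small change of the complex structure of $X$.

\begin{theorem}\label{t1}
Let $C$ be a compact Riemann surface and $K>1$. Then there exist a holomorphic branched covering $X\to C$ and a $K$-quasiconformal homeomorphism $X\to Y$, where $Y$ is a Galois covering of $\CP$ whose group is a $2$-group. Moreover, $Y\to\CP$ can be chosen to have three critical values, with ramification $\{2,8,8\}$.
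\end{theorem}

The surfaces $Y$ can be taken from a tower which does not depend on $C$. For a compact Riemann surface $B$, put $B_0=B$ and let $B_{k+1}\to B_k$ be the unramified covering with group $H_1(B_k,\mathbb Z/2\mathbb Z)$. Recall that a $K$-quasiregular map is a $K$-quasiconformal homeomorphism followed by a non-constant holomorphic map.

\begin{theorem}\label{t2}
Let $B$ be a hyperelliptic Riemann surface of genus at least two. Then for every compact Riemann surface $C$ and every $K>1$ there exists, for all sufficiently large $k$, a $K$-quasiregular map $B_k\to C$.
\end{theorem}

We do not settle Zariski's problem itself, which is the first assertion of Theorem \ref{t1} with $K=1$ and a solvable group. Theorem \ref{t1} does restrict the ways in which the expected answer could be proved. One cannot find a property of curves which is inherited by branched coverings and keeps them at a fixed positive Teichm\"uller distance from the solvable curves. In Theorem \ref{t2} the value $K=1$ is impossible, since the surfaces $B_k$ dominate only countably many curves of genus at least two. Theorem \ref{t1} also fails, for any $K$, if the degree of $Y\to\CP$ is bounded (Remark \ref{rem}).

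Two earlier results are close to Theorem \ref{t2}. Bogomolov and Tschinkel \cite{bt} proved that over $\overline{\mathbb F}_p$, $p\geq5$, every curve is dominated by an unramified covering of any given hyperelliptic curve of genus at least two. They observed that in characteristic zero their construction reaches a dense set of curves. Kahn and Markovic \cite{km} proved the Ehrenpreis conjecture: any two compact Riemann surfaces of genus at least two have $K$-quasiconformally equivalent unramified coverings. Neither result yields solvable monodromy. The coverings of \cite{bt} are pulled back from a generic function on $C$, whose monodromy group is symmetric, and \cite{km} gives no control of the group. The content of our theorems is that a $2$-group suffices. We begin with the construction of \cite{bt} and do not use \cite{km}.

The idea of the proof is as follows. We present $C$, up to a covering and a small deformation, as $n$ copies of an elliptic curve $E$ glued along slits. On a suitable tower $Y$ of double coverings of $E$ we construct a holomorphic map to $C$ which is discontinuous only along a very sparse family of closed geodesics. Imitating arbitrary finite actions by actions of $p$-groups is in the spirit of a question of Ab\'ert and Elek \cite[Section 9]{ae}. We need the errors to be sparse everywhere, and not just on average, and also to be homotopically trivial. We then remove the discontinuities by spreading each of them over a wide hyperbolic collar. The exponential growth of the collar compensates for the curvature of $C$.

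In Section 2 we set up the slits. In Section 3 we imitate transpositions by random elements of a $2$-group, and in Section 4 we use this to construct $Y$. Section 5 contains the analysis. The theorems are proved in Section 6.

\section{Preliminaries}

We call a non-constant holomorphic map between compact Riemann surfaces a \emph{$2$-covering} if its monodromy group is a $2$-group, or equivalently if it is a composition of maps of degree two. This class is closed under composition and under taking components of a base change.

By the Sto\"{\i}low factorization theorem \cite[Chapter 5]{aim}, a non-constant Lipschitz map $f$ between compact Riemann surfaces is $K$-quasiregular if
$|\bar\partial f|\le\frac{K-1}{K+1}|\partial f|$ almost everywhere. The constants $K$ multiply under composition.

Let $E$ be an elliptic curve with a flat coordinate $\zeta$. Denote by $\OO$ the orbifold on $E$ with one ramified point, the origin, of order two. Thus a covering map between orbifolds $Y\to\OO$, where $Y$ is a Riemann surface, has local degree two at every point over $0$ and is unramified elsewhere. Theorems \ref{t1} and \ref{t2} will be deduced from the following statement.

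\begin{theorem}\label{t3}
For every compact Riemann surface $C$ and every $K>1$ there exist a covering map between orbifolds $Y\to\OO$ which is a $2$-covering, and a $K$-quasiregular map $Y\to C$.
\end{theorem}

We first replace $C$ by a more convenient surface. The use of torsion points is taken from \cite{bt}.

\begin{lemma}\label{slit}
For every $C$ and $K>1$ there exist a compact Riemann surface $C'$ with a $K$-quasiregular map $C'\to C$, a holomorphic map $\psi:C'\to E$ whose degree $n\ge32$ is a power of two, and disjoint closed topological discs $D_i\subset E$, finite in number, such that:
\begin{enumerate}
\item[(a)] $\psi$ is a trivial covering over $E\setminus\bigcup D_i$;
\item[(b)] $n-2$ components of $\psi^{-1}(D_i)$ are mapped isomorphically onto $D_i$, while the remaining one is a double covering branched over two interior points $b_i,b_i'$;
\item[(c)] the points $b_i,b_i'$ are torsion points whose orders are powers of two.
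\end{enumerate}
\end{lemma}

\begin{proof}
For every large $n$ there is a map $C\to\CP$ of degree $n$ whose local monodromies are transpositions. By the L\"uroth--Clebsch theorem (see \cite[Section 1]{ful}), for a suitable standard system of loops these transpositions have the form $\tau_1,\tau_1,\tau_2,\tau_2,\dots$. Hence the critical values can be enclosed in pairs in disjoint discs, so that the monodromy over each disc is generated by one transposition and is trivial along its boundary. The covering is then trivial outside the discs.

Choose a map $E\to\CP$ of degree two whose critical values lie outside the discs, and let $C'=C\times_{\CP}E$. This curve is smooth and connected because the two branch loci are disjoint, and its projection to $E$ satisfies (a) and (b). Points of $2$-power order are dense in $E$, so we can move the critical values to such points by a $K$-quasiconformal diffeomorphism supported in the discs. It remains to compose the projection with this diffeomorphism and to pull back the complex structure to $C'$.
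\end{proof}

It is enough to prove Theorem \ref{t3} for $C'$. From now on we assume that $C=C'$, and fix $\psi$, $n$ and the discs $D_i$.

Let $M$ be a large power of two with $Mb_i=Mb_i'=0$, and let $\OO_M$ be the orbifold on $E$ with ramification two at all $M$-torsion points. Multiplication by $M$ is a covering map $\OO_M\to\OO$ and a $2$-covering. We give $\OO$ and all its coverings their hyperbolic metrics, in which the ramified points are cone points of angle $\pi$.

\begin{lemma}\label{geo}
For large $M$, the points $b_i$ and $b_i'$ are joined by a simple geodesic arc $I_i$ of $\OO_M$ which lies in the interior of $D_i$ and contains no other cone points.
\end{lemma}

\begin{proof}
Triangulate $\OO$ by geodesic triangles with the single vertex $0$, for example by subdividing the Delaunay decomposition. The lifted triangulation of $\OO_M$ has Euclidean mesh $O(1/M)$, and six triangles meet at each vertex. Among the chains of triangles in the interior of $D_i$ which lead from $b_i$ to $b_i'$, consecutive triangles sharing an edge, choose a shortest one. Its triangles are distinct, and it does not contain six consecutive triangles with a common vertex. The total angle at a vertex is $\pi$, so the chain develops in the hyperbolic plane onto a polygon with all angles less than $\pi$. This polygon is convex, and its interior embeds in $E$. The segment joining its vertices over $b_i$ and $b_i'$ is a side or a diagonal, and projects to the required arc.
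\end{proof}

The covering $\psi$ is trivial over $E\setminus\bigcup I_i$. We denote the branches of $\psi^{-1}$ there by $h_a$, where the \emph{label} $a$ runs over a vector space $\Lambda$ over $\mathbb F_2$ with $n$ elements. Crossing $I_i$ permutes the branches by a transposition $\tau_i\in\Sym(\Lambda)$. If $\tau_i(a)=a$, then $h_a$ extends to a univalent function on a neighborhood of $D_i$.

By a \emph{surface over} $\OO_M$ we mean a compact, possibly disconnected, Riemann surface $Y$ with a covering map between orbifolds $\pi:Y\to\OO_M$. At a point over $b_i$ or $b_i'$, two lifts of $I_i$ meet at a straight angle. Hence $\pi^{-1}(\bigcup I_i)$ is a union of disjoint simple closed geodesics, which we call \emph{walls}. We name the two sides of each wall left and right, and put $\tau_W=\tau_i$ if the wall $W$ lies over $I_i$.

The desingularized fiber product $X_0$ of $\pi$ and $\psi$ is an unramified covering of $Y$. It consists of copies of $Y$ cut along the walls and indexed by $\Lambda$, the left side of $W$ in the copy $a$ being glued to the right side of $W$ in the copy $\tau_W(a)$. The projection $f_0:X_0\to C$ equals $h_a\circ\pi$ on the copy $a$.

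Suppose that $\tau_W$ fixes two distinct labels $a,a'$, and let $W_a,W_{a'}$ be the corresponding lifts of $W$. We can cut along $W_a$ and $W_{a'}$ and glue the left side of each to the right side of the other. We call this operation a \emph{switch} over $W$. Switches over any set of distinct walls produce another unramified covering of $Y$.

\section{Transpositions and $2$-groups}

\begin{lemma}\label{net}
There are transpositions $\sigma_1,\dots,\sigma_\ell\in\Sym(\Lambda)$ with the following property. Let $P\subset\Lambda$ have two elements, let $x\in\{0,1\}^\ell$, and put $\gamma_j=\sigma_1^{x_1}\cdots\sigma_j^{x_j}$. Then those of the transpositions $\gamma_{j-1}\sigma_j\gamma_{j-1}^{-1}$ which fix both elements of $P$ generate $\Sym(\Lambda\setminus P)$.
\end{lemma}

\begin{proof}
Choose $m$ independent uniformly random perfect matchings of $\Lambda$, and list the $n/2$ transpositions of each matching in turn. Consider partitions $\Lambda=P\sqcup S\sqcup T$ with $|P|=2$ and $1\le|S|\le|T|$. Say that a matching \emph{respects} such a partition if it matches no element of $S$ with an element of $T$.

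This happens with probability less than $1/6$. Indeed, if $|S|\le4$, a given element of $S$ has its partner outside $T$ with probability at most $5/31$. If $|S|\ge5$, we can reveal successively the partners of three still unmatched elements of $S$. As long as no partner has been in $T$, the next one is in $T$ with probability at least $|T|/(n-1)\ge15/31$, and $(16/31)^3<1/6$.

If the property fails for some $x$ and $P$, then there is a partition $P\sqcup S\sqcup T$ such that no $\gamma_{j-1}\sigma_j\gamma_{j-1}^{-1}$ joins $S$ to $T$. Apply $\gamma_j^{-1}$ to it at the beginning of each matching. We obtain a sequence of $m$ partitions in which the $i$th is respected by the $i$th matching, and is carried to the next one by some of the transpositions of this matching. Only the transpositions meeting the two-element part can change a respected partition, so there are at most four choices for the next one. The expected number of such sequences is therefore at most $3^n(4/6)^m$, which is less than one for large $m$.
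\end{proof}

Let $\Omega$ be a set with a map $\phi:\Omega\to\Lambda$, let $g$ be a permutation of $\Omega$, and let $\tau\in\Sym(\Lambda)$. We call $x\in\Omega$ an \emph{error} of $g$ with respect to $\tau$ if $\phi(gx)\ne\tau\phi(x)$. Put $m=n!\,\ell$ and $\theta=1-2^{-m}$.

\begin{proposition}\label{rand}
For every $h\ge1$ there are a set $\Omega$ with $n2^{mh}$ elements, a $2$-group $G\subset\Sym(\Omega)$, and a map $\phi:\Omega\to\Lambda$ with the following property. For each transposition $\tau\in\Sym(\Lambda)$ there is a random element $g\in G$ such that:
\begin{enumerate}
\item[(a)] if $x$ is an error of $g$, then $\tau$ fixes both $\phi(x)$ and $\phi(gx)$;
\item[(b)] for every $x\in\Omega$, each of the events ``$x$ is an error of $g$'' and ``$g^{-1}x$ is an error of $g$'' has probability at most $\theta^h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend the sequence $\sigma_j$ periodically, and let $t_v$ be the translation of $\Lambda$ by $v$. Put $\Omega=\Lambda\times\mathbb F_2^{mh}$. For $x=(x_0,x_1,\dots,x_{mh})\in\Omega$ define
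$$\gamma_j(x)=t_{x_0}\sigma_1^{x_1}\cdots\sigma_j^{x_j},\qquad
\eta_j(x)=\gamma_{j-1}(x)\sigma_j\gamma_{j-1}(x)^{-1},$$
and let $\phi(x)$ be the image of $0\in\Lambda$ under $\gamma_{mh}(x)$. Let $G$ consist of all maps
$$x_0\mapsto x_0+v,\qquad x_j\mapsto x_j+\xi_j(x_0,\dots,x_{j-1}),\quad j\ge1,$$
where $v\in\Lambda$ and the $\xi_j$ are arbitrary functions. This is a group whose order is a power of two. For such a map $g$, induction on $j$ gives
\begin{equation}\label{prod}
\gamma_j(gx)=t_v\,\rho_j(x)\,\gamma_j(x),\qquad\text{where}\quad \rho_0=1,\quad \rho_j=\rho_{j-1}\eta_j^{\xi_j}.
\end{equation}
In particular, $\phi(gx)=t_v\rho_{mh}(x)\phi(x)$.

Let $\tau=(a\ b)$ and $v=a+b$. Then $t_v$ interchanges $a$ and $b$, so $t_v\tau$ belongs to $H=\Sym(\Lambda\setminus\{a,b\})$. Toss independent fair coins $\epsilon_j\in\mathbb F_2$, and define recursively
$$\xi_j(x)=\begin{cases}\epsilon_j&\text{if }\eta_j(x)\in H\text{ and }\rho_{j-1}(x)\ne t_v\tau,\\ 0&\text{otherwise.}\end{cases}$$
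This depends only on the coordinates $x_0,\dots,x_{j-1}$, so it defines $g\in G$. Since $\rho_{mh}(x)\in H$, the permutation $t_v\rho_{mh}(x)$ interchanges $a$ and $b$. This proves (a).

Fix $x$. The transpositions $\eta_j(x)$ do not depend on the coins. If $\rho_j(x)$ ever equals $t_v\tau$, then it keeps this value and $x$ is not an error. By Lemma \ref{net}, in each period of length $\ell$ the $\eta_j(x)$ lying in $H$ generate $H$. Hence the set of their ordered subproducts grows strictly with each period until it becomes $H$. It follows that every element of $H$ is such a subproduct within any block of $n!$ periods. Whatever the previous tosses were, some outcome of the $m$ tosses in this block therefore leads to $t_v\tau$. There are $h$ blocks, which gives the first estimate in (b).

Now fix $x'$ and let $x=g^{-1}x'$. By \eqref{prod},
$\eta_j(x)=\rho_{j-1}(x)^{-1}\eta_j'\,\rho_{j-1}(x)$, where $\eta_j'=t_v\eta_j(x')t_v$ does not depend on the coins. Thus $\eta_j(x)\in H$ if and only if $\eta_j'\in H$, and $\rho_j(x)=(\eta_j')^{\xi_j}\rho_{j-1}(x)$. The same argument, with products in the opposite order, gives the second estimate.
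\end{proof}

\section{Coverings with few bad walls}

By a \emph{perpendicular} in a surface over $\OO_M$ we mean an oriented geodesic segment of positive length which meets walls orthogonally at both ends. It may cross walls in between.

\begin{lemma}\label{sep}
For every $M$ as above and every $R>0$ there is a connected surface $Y_0$ over $\OO_M$, which is a $2$-covering of $E$, with the following property. For every wall $W$ of $Y_0$, the perpendiculars of length at most $2R$ starting on $W$ end on pairwise distinct walls, all different from $W$.
\end{lemma}

\begin{proof}
Orientable surface groups are residually free \cite{bau}, and hence residually $2$-groups. A free product of residually $2$-groups is again residually a $2$-group \cite{gru}. The group $\langle a,b\mid[a,b]^2\rangle$ of $\OO$ maps onto the dihedral group of order eight with torsion-free kernel. So this group, and with it the group $\Gamma$ of $\OO_M$, is residually a $2$-group.

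The lifts of the walls to the hyperbolic plane $\HH$ form a locally finite $\Gamma$-invariant family of disjoint lines. Modulo $\Gamma$, there are finitely many perpendiculars $\alpha$ of length at most $2R$ between them. If $\alpha$ meets successively the lines $\widetilde W_0,\dots,\widetilde W_t$, let $\beta_j$ be the common perpendicular from $\widetilde W_{j-1}$ to $\widetilde W_j$. It crosses no line. By finiteness, we can choose $\delta>0$ such that the closed $\delta$-neighborhoods of the lines are disjoint and every $\beta_j$ meets them only in its two end segments. We can also choose $T$ such that the end of $\beta_j$ is always within distance $T$ of the beginning of $\beta_{j+1}$.

Choose a smooth convex increasing function $y(r)$ on an interval $[r_1,\delta]$ which equals $\cosh r$ near $\delta$ and equals $\varkappa(r-r_1)$, with $\varkappa>0$, near $r_1$. Since $\Gamma$ is residually a $2$-group, there is a connected surface $Y_1$ over $\OO_M$ which is a $2$-covering and all of whose walls are longer than $\max(2T,2\pi/\varkappa)$.

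Let $Z$ be obtained from $Y_1$ by collapsing each wall to a point, which we call a node. We metrize $Z$ as in the Gromov--Thurston $2\pi$-theorem. On each side of each wall, replace the collar with metric $dr^2+\cosh^2r\,ds^2$, $0\le r\le\delta$, by the cone with metric $dr^2+y(r)^2ds^2$, $r_1\le r\le\delta$. The curvature is non-positive and the cone angles are at least $2\pi$. Hence $Z$ is locally CAT(0), and each homotopy class of paths with fixed ends contains a unique local geodesic \cite[Chapter II.4]{bh}.

The image in $Z$ of a perpendicular $\alpha$ of length at most $2R$ is homotopic to the path $\beta_1\cdots\beta_t$, with each $\beta_j$ continued radially to the nodes. This path is a local geodesic, since at every intermediate node it passes from one cone to the other. In particular, it is not a contractible loop.

Suppose that two such perpendiculars $\alpha,\alpha'$ of $Y_1$ give homotopic paths in $Z$. Then their sequences $\beta_j$ and $\beta_j'$ coincide in $Y_1$. Lift $\alpha$ and $\alpha'$ to $\HH$ so that the lifts of $\beta_1$ and $\beta_1'$ coincide. If the lifts of $\beta_j$ and $\beta_j'$ coincide, then the lifts of $\beta_{j+1}$ and $\beta_{j+1}'$ differ by an element of $\pi_1(Y_1)$ which translates $\widetilde W_j$ by at most $2T$. This element is trivial. By induction, the lifts of $\alpha$ and $\alpha'$ join the same two lines, so $\alpha=\alpha'$.

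Thus every perpendicular of length at most $2R$ from a wall of $Y_1$ to itself defines a non-contractible loop in $Z$. So does every pair of distinct such perpendiculars with the same initial wall and the same terminal wall. There are finitely many of these loops. The group $\pi_1(Z)$ is a free product of orientable surface groups and a free group, so all of them survive in some quotient which is a finite $2$-group. Let $Z_0\to Z$ be the corresponding Galois covering, and $Y_0\to Y_1$ its pullback. The walls of $Y_0$ correspond to the nodes of $Z_0$ and map isomorphically onto walls of $Y_1$. None of our loops lifts to a loop in $Z_0$, so $Y_0$ has the required property.
\end{proof}

A \emph{labeling} of a surface $Y$ over $\OO_M$ is a locally constant map from the complement of the walls to $\Lambda$. A wall $W$ with left label $a$ and right label $a'$ is \emph{bad} if $a'\ne\tau_W(a)$. A labeling defines a section of $X_0\to Y$ which is continuous except along the bad walls.

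\begin{proposition}\label{cov}
There is an integer $q$, depending only on $n$, with the following property. For all $M$ and $R$ there is a labeled surface $Y$ over $\OO_M$, whose components are $2$-coverings of $E$, such that:
\begin{enumerate}
\item[(a)] both labels of every bad wall $W$ are fixed by $\tau_W$;
\item[(b)] the bad walls can be divided into $q$ families, so that the closed $R$-neighborhoods of the walls of each family are disjoint embedded collars.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $q$ with $2^m\theta^q<1$. Take $Y_0$ from Lemma \ref{sep}, and take $\Omega,G,\phi$ from Proposition \ref{rand} with $h$ large. For each wall $W$ of $Y_0$ choose independently a random element $g_W\in G$ associated with $\tau_W$. Take copies of $Y_0$ cut along the walls and indexed by $\Omega$. Glue the left side of $W$ in the copy $x$ to the right side of $W$ in the copy $g_Wx$, and give the copy $x$ the label $\phi(x)$. We obtain an unramified covering $Y\to Y_0$ with monodromy in $G$. Its bad walls correspond to the errors of the elements $g_W$, so (a) holds.

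Fix a wall $W$ of $Y_0$, an element $x\in\Omega$, and $q$ distinct perpendiculars $\alpha_1,\dots,\alpha_q$ of length at most $2R$ starting on $W$, in order of non-decreasing length. Let $\alpha_j$ end on $W_j$. Lift these perpendiculars to $Y$, starting on the wall over $W$ whose left side is in the copy $x$. Let $\mathcal E_j$ be the event that the lift of $\alpha_j$ ends on a bad wall.

The walls $W,W_1,\dots,W_q$ are distinct. Moreover, for $i\le j$ the interior of $\alpha_i$ does not cross $W_j$, since otherwise there would be a perpendicular from $W$ to $W_j$ shorter than $\alpha_j$. Therefore the elements $g_{W'}$ with $W'\ne W_j$ determine the events $\mathcal E_1,\dots,\mathcal E_{j-1}$, as well as the copy in which the lift of $\alpha_j$ arrives at its terminal wall. Given these elements, $\mathcal E_j$ has probability at most $\theta^h$ by Proposition \ref{rand}(b), whichever side the lift arrives from. Hence all the $\mathcal E_j$ occur together with probability at most $\theta^{qh}$.

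The number of choices of $W,x,\alpha_1,\dots,\alpha_q$ is $O(2^{mh})$, with a constant independent of $h$. So for large $h$ we can choose the $g_W$ in such a way that every wall of $Y$ has fewer than $q$ other bad walls within distance $2R$. The bad walls can then be colored greedily with $q$ colors so that walls of the same color are more than $2R$ apart. Finally, no perpendicular of length at most $2R$ joins a wall of $Y$ to itself, so the collars are embedded.
\end{proof}

\section{Almost holomorphic maps}

Put
$$\lambda=1/M,\qquad R=\lambda^{-2}.$$
Fix a smooth conformal metric on $C$ which equals $\psi^*|d\zeta|^2$ on the unramified components of all the sets $\psi^{-1}(D_i)$. Let $TC$ be the holomorphic tangent bundle. We write $\nabla$ for its metric connection and for all connections induced by it.

Let $Y$ be a surface over $\OO_M$. On $X_0$ we have the Hermitian holomorphic line bundle $\LL=f_0^*TC$, the holomorphic $\LL$-valued $1$-form $\vartheta=df_0$, and the function
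$$\mu=\frac{\lambda}{\sqrt{\max(w,\lambda)}},\qquad\text{where}\quad w=|d\psi|^2\circ f_0.$$
The function $\mu$ measures the typical size of $\vartheta$. If $\tau_W(a)=a$, then near $W_a$ the map $d\psi$ identifies $(\LL,\vartheta,\mu)$ with the trivial Hermitian bundle, the form $\pi^*d\zeta$, and the constant $\lambda$. Consequently $\LL,\vartheta,\mu$ are defined on every surface $X$ obtained from $X_0$ by switches. In this section $X$ is any such surface, with its hyperbolic metric. We call its points over the cone points of $\OO_M$ \emph{vertices}. Fix $r_0>0$, depending only on $\OO$, such that the discs of radius $3r_0$ about the vertices are embedded and disjoint.

\begin{lemma}\label{model}
There is a constant $c$, independent of $M$, $Y$ and $X$, such that
\begin{equation}\label{m1}
\lambda/c\le\mu\le\sqrt\lambda,\qquad \mu(y')\le c\,(1+\dist(y,y'))\,\mu(y),\qquad |\vartheta|\le c\mu.
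\end{equation}
Moreover, the curvature of $\LL$ is bounded by $c\mu^2$, and $|\vartheta|\ge\mu/c$ outside the discs of radius $r_0$ about the vertices.
\end{lemma}

\begin{proof}
The first inequality is clear. Write $\pi$ also for the projection $X\to\OO_M$, and let $\omega=M\pi^*d\zeta$. This form is pulled back from the fixed orbifold $\OO$, so $|\omega|^2$ is comparable to the Euclidean distance from $M\pi(y)$ to $0$ in $E$.

Near a critical point of $\psi$ there is a coordinate $z$ with $\psi=b+z^2$, and $|d\psi|^2$ is $|z|^2$ times a smooth positive function. It follows that $|dw|=O(|\pi^*d\zeta|)=O(\lambda)$. Hence the function $\lambda/\mu^2=\max(w/\lambda,1)$ is uniformly Lipschitz. It is also at least one, and this gives the second inequality.

The same local form shows that $w$ is at least a constant times the Euclidean distance from $\pi(y)$ to the critical values of $\psi$. These values are $M$-torsion points, so $\lambda|\omega|^2=O(w)$. Since $|\vartheta|=\lambda|\omega|/\sqrt w$ away from the vertices, we obtain $|\omega|\mu\le|\vartheta|=O(\mu)$. This proves both statements about $\vartheta$. The curvature of $\LL$ is $O(|\vartheta|^2)$.
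\end{proof}

Let $U$ be $X$, a collar in $X$, or a closed geodesic in $X$. A \emph{pair} $(f,u)$ on $U$ consists of a Lipschitz map $f:U\to C$ and a nowhere vanishing Lipschitz section $u$ of $\operatorname{Hom}_{\mathbb C}(\LL,f^*TC)$. The pair is \emph{$\e$-good} if almost everywhere on $U$
$$|df-u\vartheta|\le\e\mu,\qquad|\nabla u|\le\e,$$
all forms being restricted to $U$. The coefficients in these inequalities are continuous, so the restriction of an $\e$-good pair to a geodesic is $\e$-good. For example, $(f_0,\mathrm{id})$ is a $0$-good pair on $X_0$.

A \emph{path of speed at most $L$} is a family of pairs $(f_t,u_t)$, $0\le t\le1$, which is Lipschitz in $t$ at each point of $U$ and satisfies
$$|\partial_tf_t|+|\nabla_tu_t|/|u_t|\le L.$$
In the rest of this section the implied constants depend only on $c$, $r_0$, the metric of $C$, and the number $L$ appearing in the statements.

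\begin{lemma}\label{qr}
Let $K>1$ and $L\ge1$. If $\e$ and $\lambda$ are small enough in terms of $K$ and $L$, and $X$ carries an $\e$-good pair $(f,u)$ with $\big|\log|u|\big|\le L$, then every component of $X$ has a $K$-quasiregular map to $C$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the disc of radius $3r_0$ about a vertex $y_0$. On $\Delta$ the function $\mu$ is comparable to $\mu(y_0)$, and $df=O(\sqrt\lambda)$. So $f(\Delta)$ lies well inside a chart of a fixed finite atlas of $C$. Taking the Newtonian potential of the curvature, we find a holomorphic frame of $\LL$ on $\Delta$ for which the logarithm of the norm and its gradient are $O(\lambda)$. In these coordinates $u$ is a function, and $du=O(\e+\sqrt\lambda)$.

Let $p$ be the holomorphic function on $\Delta$ with $dp=u(y_0)\vartheta$ and $p(y_0)=f(y_0)$. Both $f-p$ and its differential are $O((\e+\sqrt\lambda)\mu)$. Replace $f$ by $p+\chi\cdot(f-p)$, where $\chi$ is a fixed radial cutoff equal to $0$ within distance $r_0$ of $y_0$ and to $1$ beyond distance $2r_0$. Do this at every vertex.

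The new map is holomorphic within distance $r_0$ of the vertices. Elsewhere its differential differs by $O((\e+\sqrt\lambda)\mu)$ from a complex linear map whose norm is at least a constant times $\mu$. Hence it is non-constant on each component and $K$-quasiregular.
\end{proof}

The next proposition is a homotopy extension property in the spirit of Gromov's flexibility \cite{gro}. It is false for holomorphic maps, by analytic continuation. Let $A=W\times[0,R]$ be an embedded one-sided collar of a closed geodesic $W\subset X$, with metric $dr^2+\cosh^2r\,ds^2$.

\begin{proposition}\label{ext}
For all $L\ge1$ and $\e>0$ there are $\e'>0$ and $\lambda_0>0$ with the following property for $\lambda\le\lambda_0$. Let $(f,u)$ be an $\e'$-good pair on $A$ with $\big|\log|u|\big|\le L$. Let $\mathbf w_t$ be a path of $\e'$-good pairs on $W$, of speed at most $L$, with $\mathbf w_0=(f,u)|_W$. Then there is a path of $\e$-good pairs on $A$, of speed at most $4L$, which starts at $(f,u)$, is constant on the circle $r=R$, and ends at a pair whose restriction to $W$ is $\mathbf w_1$.
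\end{proposition}

\begin{proof}
We use two standard estimates. Let $V$ be a Lipschitz section of $f^*TC$ and $\kappa$ a complex Lipschitz function, with $|V|,|\kappa|\le2\delta$ and $\delta$ small. Put
\begin{equation}\label{move}
f'=\exp_fV,\qquad u'=e^\kappa Pu,
\end{equation}
where $P$ is parallel transport along the geodesic $\exp_f tV$, $0\le t\le1$. Then
\begin{align}
P^{-1}df'&=df+\nabla V+O\big(\delta^2(|df|+|\nabla V|)\big),\label{j1}\\
P^{-1}\nabla u'&=e^\kappa(\nabla u+u\,d\kappa)+O\big(\delta|u|(|df|+|\nabla V|)\big).\label{j2}
\end{align}
The first estimate is the Jacobi equation. The second follows by commuting $\nabla$ with $\nabla_t$, which produces a curvature term of the indicated size.

Choose a large integer $k$ and put $\delta=L/k$. Starting with $(f,u)$, we perform $k$ moves of the form \eqref{move}. Suppose that after $j$ moves we have a pair, denoted again by $(f,u)$, which is $e_j$-good with $e_j\le1$, satisfies $\big|\log|u|\big|\le L+2j\delta\le3L$, and restricts to $\mathbf w_{j/k}$ on $W$. In particular $df=O(\mu)$, and the curvature $F$ of $f^*TC$ is $O(\mu^2)$.

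\emph{The move on $W$.} The pair $\mathbf w_{(j+1)/k}$ is obtained from $\mathbf w_{j/k}$ by a move \eqref{move} with Lipschitz data $V_0,\kappa_0$, where $|V_0|\le\delta$ and $|\kappa_0|\le\delta+O(\delta^2)\le2\delta$. Both pairs are $\e'$-good. Hence \eqref{j1} gives $\nabla V_0=O(\mu)$, and then \eqref{j1} and \eqref{j2} give
\begin{equation}\label{bd}
\nabla V_0=\kappa_0u\vartheta+O\big((\e'+\delta^2)\mu\big),\qquad d\kappa_0=O(\e'+\sqrt\lambda)
\end{equation}
along $W$.

\emph{Extension to $A$.} Put $N=\lambda^{-1/4}$ and
$$\kappa(s,r)=\kappa_0(s)\max(1-r/N,0),\qquad\beta=\kappa u\vartheta,\qquad \eta=\e'+\delta^2+\lambda^{1/4}+\delta e_j.$$
Then $d\kappa=O(\e'+\lambda^{1/4})$. The form $\vartheta$ is holomorphic, so $d^\nabla\vartheta=0$ and
$$d^\nabla\beta=(u\,d\kappa+\kappa\nabla u)\wedge\vartheta=O(\eta\mu).$$
Define $V$ on $A$ by $V=V_0$ on $W$ and $\nabla_rV=\beta(\partial_r)$. For small $\lambda$ we have $|V|\le\delta+O(\delta N\sqrt\lambda)\le2\delta$. The form $\nabla V-\beta$ vanishes on $\partial_r$, and its value $Q$ on $\partial_s$ satisfies
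\begin{equation}\label{ode}
\nabla_rQ=F(\partial_r,\partial_s)V-d^\nabla\beta(\partial_r,\partial_s)=O(\eta\mu\cosh r).
\end{equation}
This computation is valid for Lipschitz data. Indeed, extend a Lipschitz unit section of $f^*TC$ from $W$ to $A$ by parallel transport in $r$. By Stokes' formula on coordinate rectangles, the resulting frame is Lipschitz, and its connection form is $a(s,r)\,ds$ with $\partial_ra=F(\partial_r,\partial_s)$. In this frame $V=V_0+\int_0^r\beta(\partial_r)\,dr$ is Lipschitz, and the integrated form of \eqref{ode} holds almost everywhere.

By \eqref{bd} we have $Q(s,0)=O(\eta\mu(s,0))$. Hence, by the second inequality in \eqref{m1},
$$|\nabla V-\beta|=\frac{|Q(s,r)|}{\cosh r}
=O(\eta)\,\frac{\mu(s,0)+\int_0^r\mu(s,r')\cosh r'\,dr'}{\cosh r}=O\big(\eta\mu(s,r)\big).$$
This is where the exponential growth of the collar is used: the estimate does not depend on $R$. Put $V'=(1-r/R)V$. The form $\beta$ is supported in $r\le N$, and $1/R=O(\lambda\mu)$, so we still have
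$$\nabla V'-\beta=O(\eta\mu).$$

\emph{The new error.} For $0\le t\le1$, let $(f',u')$ be the result of the move \eqref{move} with data $tV',t\kappa$. By \eqref{j1} and \eqref{j2},
\begin{align*}
P^{-1}(df'-u'\vartheta)&=(df-u\vartheta)+t(\nabla V'-\beta)+O(\delta^2\mu),\\
|\nabla u'|&\le e^{2\delta}e_j+O(\e'+\lambda^{1/4}).
\end{align*}
Thus all these pairs are $e_{j+1}$-good, where
$$e_{j+1}=(1+c'\delta)e_j+c'(\delta^2+\e'+\lambda^{1/4})$$
and $c'$ does not depend on $j,k,\e',\lambda$. For $t=1$ the pair restricts to $\mathbf w_{(j+1)/k}$ on $W$, and $\log|u|$ has changed by at most $2\delta$. Nothing changes on the circle $r=R$.

Since $e_0=\e'$ and $k\delta=L$, for all $j\le k$ we obtain
$$e_j\le e^{c'L}\big(\e'+c'L^2/k+c'k(\e'+\lambda^{1/4})\big).$$
Choosing first $k$, and then $\e'$ and $\lambda_0$, we make this less than $\min(\e,1)$. Each move has length $|V'|+|\kappa|\le4\delta$ at every point, so the $k$ moves form a path of speed at most $4L$.
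\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t3}]
For each large $M$ take the labeled surface $Y$ given by Proposition \ref{cov} with $R=M^2$. A bad wall $W$ has two distinct labels $a,a'$, both fixed by $\tau_W$, and so determines a switch. Let $X_j$ be obtained from $X_0$ by performing the switches over the walls of the first $j$ families. The labeling defines a continuous section of $X_q\to Y$, so $Y$ is a union of components of $X_q$. We will construct a good pair on $X_q$.

If $W$ lies over $I_i$ and $\tau_W(a)=a$, we identify $W_a$ with $W$ and trivialize $\LL$ on it as in Section 5. The restriction of $(f_0,\mathrm{id})$ to $W_a$ becomes the pair
$$\mathbf s_a=\big(h_a\circ\pi,\ (dh_a/d\zeta)\circ\pi\big).$$
Any two holomorphic immersions of a neighborhood of $D_i$ into $C$ are joined on $D_i$ by a piecewise smooth family of holomorphic immersions. To see this, shrink their images by precomposing with contractions of a slightly larger disc, deform them to affine maps in charts, and use the connectedness of $C$. Fix such a family for each $i,a,a'$, independently of $M$. Composing it with $\pi$, we obtain a path of $O(\lambda)$-good pairs on $W$ from $\mathbf s_a$ to $\mathbf s_{a'}$. Its speed is at most a constant $L_0\ge1$ independent of $M$.

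Put $L_j=24^jL_0$. We prove the following statement by induction on $j\le q$.

\medskip
\noindent$(*_j)$ \emph{For every $\e>0$ and all sufficiently large $M$, there is an $\e$-good pair $(f,u)$ on $X_j$ with $\big|\log|u|\big|\le L_j$ and with the following property. If $W$ is a bad wall outside the first $j$ families and $a$ is one of its two labels, then $(f,u)|_{W_a}$ is joined to $\mathbf s_a$ by a path of $\e$-good pairs of speed at most $L_j$.}
\medskip

For $j=0$ take $(f_0,\mathrm{id})$. Assume $(*_j)$ and let $\e>0$. Take $\e'\le\e$ from Proposition \ref{ext} with $L=3L_j$, and apply $(*_j)$ with $\e'$.

Let $W$ belong to the family $j+1$ and have labels $a,a'$. Passing through $\mathbf s_a$ and $\mathbf s_{a'}$, we obtain for large $M$ a path of $\e'$-good pairs, of speed at most $3L_j$, from $(f,u)|_{W_a}$ to $(f,u)|_{W_{a'}}$. Apply Proposition \ref{ext} to this path on the right collar of $W_a$, and to the reversed path on the right collar of $W_{a'}$. Do this for all walls of the family. By Proposition \ref{cov}(b), all these collars are embedded in $X_j$ and pairwise disjoint. Outside the collars we leave the pair unchanged.

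At the end of the deformation, the values on the right side of $W_a$ are those on the left side of $W_{a'}$, and vice versa. So we obtain an $\e$-good pair on $X_{j+1}$, with $\big|\log|u|\big|\le13L_j$. The lifts of the remaining bad walls are disjoint from the geodesics just cut, and the deformation restricts to them as a path of $\e$-good pairs of speed at most $12L_j$. Joining it to the path given by $(*_j)$, we get a path of speed at most $24L_j$. This proves $(*_{j+1})$.

The numbers $q$ and $L_q$ do not depend on $\e$ or $M$. Hence, by $(*_q)$ and Lemma \ref{qr}, for large $M$ every component of $Y$ has a $K$-quasiregular map to $C$. Such a component covers $\OO_M$, and therefore $\OO$, by a $2$-covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We argue as in \cite{bt}. Let $e_1,\dots,e_5$ be five of the critical values of the hyperelliptic map $B\to\CP$. Let $E\to\CP$ be the double covering branched over $e_1,\dots,e_4$, and choose the origin of $E$ over $e_5$. The desingularized fiber product $B'$ of $B$ and $E$ is an unramified double covering of $B$, and the double covering $B'\to E$ is branched over the origin.

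Take $Y\to\OO$ from Theorem \ref{t3}, and let $B''$ be a component of the desingularization of $B'\times_EY$. By Abhyankar's lemma, $B''\to B'$ is unramified. Thus $B''\to B$ is a composition of unramified double coverings, and $B_k\to B$ factors through $B''$ for all large $k$. The composition $B_k\to B''\to Y\to C$ is $K$-quasiregular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $B$ be the curve $y^2=x^5-x$. The function $x^4:B\to\CP$ is a cyclic covering of degree eight with ramification $\{2,8,8\}$. The subgroup $\pi_1(B_k)$ is characteristic in $\pi_1(B)$. Hence $B_k\to\CP$ is a Galois covering with the same ramification, and its group is a $2$-group. Take $Y=B_k$, and write the map given by Theorem \ref{t2} as a $K$-quasiconformal homeomorphism $Y\to X$ followed by a holomorphic map $X\to C$.
\end{proof}

\begin{remark}\label{rem}
For all $d$ and $K$ there is a surface $C$ which receives no $K$-quasiregular map $f$ from a covering $Y\to\CP$ of degree at most $d$. This follows from the classical length--area method. Let $c_0$ be an integer such that the round sphere is covered by $c_0$ discs of radius $\pi/4$, and every spherical disc of radius $2\rho\le\pi/2$ is covered by $c_0$ discs of radius $\rho$. Take $v>4\pi dKc_0$, and a hyperbolic surface $C$ with systole greater than $v$ and area greater than $(c_0+1)v$.

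Suppose that $f$ exists. Pull the area measure of $C$ back to $Y$ and push it forward to $\CP$. Choose a spherical disc of mass $v$ with the least possible radius $\rho$. Then $\rho\le\pi/4$, and the concentric disc of radius $2\rho$ has mass at most $c_0v$. By the Cauchy--Schwarz inequality, there is an intermediate circle whose preimage in $Y$ is mapped by $f$ to curves of total length $l$ with $l^2\le4\pi dKc_0v<v^2$. These curves are contractible, and bound discs of total area at most $l$. Hence the mass inside the circle is within $l<v$ of an integer multiple of the area of $C$. This is impossible, since this mass lies between $v$ and $c_0v$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ae} M. Ab\'ert, G. Elek, \textit{Dynamical properties of profinite actions}, Ergodic Theory Dynam. Systems 32 (2012), 1805--1835.

\bibitem{aim} K. Astala, T. Iwaniec, G. Martin, \textit{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton University Press, 2009.

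\bibitem{bau} G. Baumslag, \textit{On generalised free products}, Math. Z. 78 (1962), 423--438.

\bibitem{bt} F. Bogomolov, Yu. Tschinkel, \textit{Unramified correspondences}, Contemp. Math. 300, Amer. Math. Soc., 2002, 17--25.

\bibitem{bh} M. Bridson, A. Haefliger, \textit{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{bk} Y. Burda, A. Khovanskii, \textit{Branching data for algebraic functions and representability by radicals}, arXiv:1104.0424.

\bibitem{ful} W. Fulton, \textit{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. 90 (1969), 542--575.

\bibitem{gro} M. Gromov, \textit{Partial Differential Relations}, Springer, 1986.

\bibitem{gru} K. Gruenberg, \textit{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) 7 (1957), 29--62.

\bibitem{km} J. Kahn, V. Markovic, \textit{The good pants homology and the Ehrenpreis conjecture}, Ann. of Math. 182 (2015), 1--72.

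\bibitem{pak} F. Pakovich, \textit{On rational functions whose normalization has genus zero or one}, Acta Arith. 182 (2018), 73--100.

\bibitem{prs} G. P. Pirola, C. Rizzi, E. Schlesinger, \textit{A new curve algebraically but not rationally uniformized by radicals}, Asian J. Math. 18 (2014).

\bibitem{ps} G. P. Pirola, E. Schlesinger, \textit{A curve algebraically but not rationally uniformized by radicals}, J. Algebra 289 (2005), 412--420.

\bibitem{zar} O. Zariski, \textit{Sull'impossibilit\`a di risolvere parametricamente per radicali un'equazione algebrica $f(x,y)=0$ di genere $p>6$ a moduli generali}, Atti Accad. Naz. Lincei Rend. (6) 3 (1926), 660--666.

\end{thebibliography}

\end{document}
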